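\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\Nb}{\bar N}
\newcommand{\Pb}{\bar\Phi}
\newcommand{\Lrc}{\Lambda^{\mathrm{rc}}}
\newcommand{\nb}{n_{\mathrm b}}
\allowdisplaybreaks

\begin{document}
\title{A Tight $N^{1/6}$ Second-Order Term for Gaussian Stop-Feedback Codes Under a Maximal Power Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider variable-length codes for the Gaussian channel with average decoding time $N$, error probability $\epsilon$, and a power constraint that every transmission must meet. With stop feedback, the known achievability and converse bounds on the logarithm of the maximum codebook size differ by at least order $\sqrt N$. We close this gap. The backoff from $\frac{NC}{1-\epsilon}$, where $C$ is the capacity, is of order $N^{1/6}$, and we determine its leading constant at every signal-to-noise ratio. The constant is given by a relative-entropy minimization over non-negative processes observed in Brownian noise, whose high-power limit is expressed through the first zero of the Airy function. Under the same constraint, full feedback achieves a backoff of $O(\log N)$. The advantage of full feedback over stop feedback, which is at most logarithmic for discrete memoryless channels and under an expected power constraint, is therefore polynomial under a maximal power constraint.
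\end{abstract}

\section{Introduction}

In a variable-length feedback (VLF) code, the encoder sees all past channel outputs and the decoder chooses when to stop. In a variable-length stop-feedback (VLSF) code, the encoder learns only that the decoder has stopped. The latter is the model for incremental redundancy with acknowledgments. A basic question is how much is lost by feeding back only the acknowledgment.

For a discrete memoryless channel (DMC) of capacity $C$, Polyanskiy \emph{et al.}~\cite{PPV11} show that the largest codebook size with average decoding time $N$ and error probability $\epsilon\in(0,1)$ satisfies
\begin{align}
\frac{NC}{1-\epsilon}-\log N+O(1)\leq\log M^*\leq\frac{NC}{1-\epsilon}+O(1)\label{eq:ppv}
\end{align}
for both classes of codes. For VLF codes, Yavas and Tan~\cite{YT25} improve the lower bound, and Yavas~\cite{Yavas26} proves a matching second-order converse. The second-order term is $-\frac{C}{C_1}\log N$ whenever the largest divergence $C_1$ between two rows of the channel is finite. Truong and Tan~\cite{TT18} extend~\eqref{eq:ppv} to the Gaussian channel under an \emph{expected} power constraint. In all of these settings, full feedback is worth at most $O(\log N)$ nats more than stop feedback.

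The fixed-length theory of the Gaussian channel~\cite{Shannon59,PPV10} uses a \emph{maximal} power constraint, which each codeword must satisfy. Yavas \emph{et al.}~\cite{YKE21,YKE24} introduce its variable-length counterpart, in which each codeword meets the constraint at every time at which the decoder may stop. With a fixed number $L\geq2$ of decoding times, their bound and the converse of~\cite{TT18} give
\begin{align}
\frac{NC}{1-\epsilon}-(1+o(1))\sqrt{\frac{NV\log_{(L-1)}N}{1-\epsilon}}\leq\log M^*\leq\frac{NC}{1-\epsilon}+O(1),\label{eq:yke}
\end{align}
where $V$ is the dispersion and $\log_{(L-1)}$ is the iterated logarithm. To our knowledge, no VLSF code with backoff $o(\sqrt N)$ was known under this constraint for any number of decoding times, and no converse excluded a logarithmic backoff. Even the order of the second-order term was thus unknown.

\subsection{Main Contributions}

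We prove that, with no limit on the number of decoding times, VLSF codes with maximal power $P$ satisfy
\begin{align}
\log M^*=\frac{NC}{1-\epsilon}-J\,\kappa\!\left(\frac{P^2}{(1+P)^2}\right)\left(\frac{NV}{4(1-\epsilon)C^2}\right)^{\frac16}+o\big(N^{\frac16}\big).\label{eq:intro}
\end{align}
Here $J\approx1.22$ is an explicit integral and $\kappa(\cdot)$ is a positive function defined in Section~\ref{sec:notation}. As $P\to\infty$, the value of $\kappa$ tends to $2^{-1/3}|a_1|\approx1.856$, where $a_1$ is the first zero of the Airy function. We also show that VLF codes achieve a backoff of $O(\log N)$ under the same constraint.

The exponent has a simple interpretation. A stop-feedback encoder knows the decoding time only to within order $\sqrt N$, and any energy still unspent at that time is lost. Keeping the unspent energy of order $K$ throughout the uncertainty window costs order $K$ nats. It also suppresses the natural fluctuations of the received energy on time scales longer than $K^2$. The output then departs from the capacity-achieving distribution by order $\sqrt N/K^2$ nats. The two losses balance at $K=N^{1/6}$.

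The converse must establish this tradeoff for arbitrary codes. It starts from a decomposition of the Fano deficit into the unspent energy and an output divergence. The main step shows that the decoding time of any near-optimal code is asymptotically independent of the transmitted codeword, at a resolution finer than $N^{1/3}$. A compactness argument then reduces each short block of the code to a Brownian problem. The achievability proof turns near-minimizers of that problem into input distributions.

Several ingredients come from earlier work. The decomposition is the Gaussian analog of the one in~\cite{Yavas26}, and output divergences of good codes are studied in~\cite{PV14}. Threshold decoding and stopping at time zero come from~\cite{PPV11}, and concatenated spherical blocks from~\cite{YKE21,YKE24}. Running energy constraints arise for energy-harvesting transmitters~\cite{OU12,JA16}. The cube-root balance and the Airy function are familiar from Brownian motion held near a barrier~\cite{FS05}.

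\subsection{Paper Organization}

Sections~\ref{sec:notation} and~\ref{sec:problem} give the notation and the code model, and Section~\ref{sec:main} contains the results. Section~\ref{sec:support} proves three lemmas for the converse. Sections~\ref{sec:proof1}--\ref{sec:proof3} prove the theorems, and Section~\ref{sec:conclusion} concludes. The code construction for~\eqref{eq:intro} is in the appendices.

\section{Notation and Definitions}\label{sec:notation}

Logarithms are natural, and $D(\cdot\|\cdot)$ is the Kullback--Leibler divergence. The standard normal density and tail function are $\phi$ and $\Pb$, and $\ms Z,\ms Z_1,\ms Z_2,\ldots$ are independent standard normal variables. The notation $O_{\mathbb P}(\cdot)$ means bounded in probability, and $a\sim b$ means $a/b\to1$.

The channel is $Y_t=X_t+Z_t$ with independent standard normal $Z_t$. For $P>0$, let $Q\triangleq\mc N(0,1+P)$ and
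\begin{align}
C\triangleq\frac12\log(1+P),\qquad V\triangleq\frac{P(P+2)}{2(1+P)^2},\qquad\rho\triangleq\frac{P^2}{(1+P)^2}.
\end{align}
The \emph{slack} of an input sequence is its unspent energy, measured in nats,
\begin{align}
B_n\triangleq\frac{nP-\sum_{t=1}^nX_t^2}{2(1+P)}.
\end{align}
Direct calculation shows that the information density with respect to $Q$ is
\begin{align}
\imath_n\triangleq\sum_{t=1}^n\log\frac{\mathrm d\mc N(X_t,1)}{\mathrm dQ}(Y_t)=nC+\xi_n-B_n,\qquad
\xi_n\triangleq\sum_{t=1}^n\frac{2X_tZ_t-P(Z_t^2-1)}{2(1+P)}.\label{eq:density}
\end{align}
The martingale $\xi_n$ has predictable quadratic variation $nV-\frac{2B_n}{1+P}$. For a fixed input block, the law of the increment of $\xi$ depends only on the length and energy of the block, by rotational invariance. This increment may therefore be treated as a sum of i.i.d.\ sub-exponential terms when we apply the Berry--Esseen theorem or Bernstein's inequality.

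We now define the constants in~\eqref{eq:intro}. Let $\ms W$ be a standard Brownian motion, with law $\mathbb W_T$ on $[0,T]$. A \emph{slack process} is a random continuous function $b\colon[0,T]\to[0,\infty)$ independent of $\ms W$. For $\rho\in(0,1]$, set
\begin{align}
\mc D(b)\triangleq D\Big(\mathrm{Law}\big(b_0-b+\sqrt{1-\rho}\,\ms W\big)\Big\|\mathbb W_T\Big),\qquad\mc E(b)\triangleq\E{\int_0^Tb_v\,\mathrm dv}.
\end{align}
For $\alpha,\beta>0$, define
\begin{align}
G_\rho(T;\alpha,\beta)&\triangleq\inf_b\{\alpha\mc D(b)+\beta\mc E(b)\},\qquad
\kappa(\rho)\triangleq\sup_{T>0}\frac{G_\rho(T;1,1)}{T},\\
J&\triangleq\int_{-\infty}^{\infty}\Pb(u)^{\frac13}\phi(u)^{\frac23}\,\mathrm du.
\end{align}

We use three standard properties of divergence~\cite{DE97}. It is jointly lower semicontinuous under weak convergence. It satisfies $\mu(F)\log\frac1{\nu(F)}\leq D(\mu\|\nu)+\log2$ for every set $F$. Finally, for a random variable $Y$ and an event $\mc F$,
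\begin{align}
\Prob{\mc F}D(P_{Y|\mc F}\|\nu)\leq D(P_Y\|\nu)+\log2,\label{eq:condition}
\end{align}
because $D(P_{Y|1_{\mc F}}\|\nu|P_{1_{\mc F}})=D(P_Y\|\nu)+I(1_{\mc F};Y)$.

\section{Problem Formulation}\label{sec:problem}

\begin{definition}
An $(N,M,\epsilon,P)$-VLF code consists of the following.
\begin{enumerate}
\item Common randomness $U$, independent of the noise and of the message $W$, which is uniform on $\{1,\ldots,M\}$.
\item Encoders $X_t=\ms f_t(U,W,Y^{t-1})$ for $t\geq1$.
\item A stopping time $\tau\geq0$ of the filtration $\sigma(U,Y^t)$ and an estimate $\widehat W$ determined by $(U,Y^\tau)$.
\end{enumerate}
They must satisfy $\E{\tau}\leq N$, $\mathbb P[\widehat W\neq W]\leq\epsilon$, and
\begin{align}
\sum_{t=1}^{\tau}X_t^2\leq\tau P\quad\text{almost surely}.\label{eq:terminal}
\end{align}
The code is a VLSF code if $X_t$ depends only on $(U,W)$. The largest $M$ in the two classes is denoted by $M^*_{\mathrm F}(N,\epsilon,P)$ and $M^*_{\mathrm{SF}}(N,\epsilon,P)$.
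\end{definition}

Condition~\eqref{eq:terminal} says that $B_\tau\geq0$. Our converses assume only this. Our codes satisfy the stronger \emph{running} constraint that $B_n\geq0$ for all $n$. The constraint in~\cite{YKE21,YKE24} lies between the two, so the results apply to it when the number of decoding times is unrestricted. As in~\cite[Th.~19]{PPV11}, the common randomness in our codes can be reduced to three values.

Throughout, $\epsilon\in(0,1)$ and $P>0$ are fixed, $N\to\infty$, and
\begin{align}
\Nb\triangleq\frac N{1-\epsilon},\qquad s\triangleq\frac{\sqrt{\Nb V}}{C},\qquad K\triangleq\left(\frac s2\right)^{\frac13}=\left(\frac{NV}{4(1-\epsilon)C^2}\right)^{\frac16}.
\end{align}

\section{Main Results}\label{sec:main}

\subsection{The Second-Order Term for VLSF Codes}

\begin{theorem}\label{thm:main}
For every $P>0$ and $\epsilon\in(0,1)$,
\begin{align}
\log M^*_{\mathrm{SF}}(N,\epsilon,P)=\frac{NC}{1-\epsilon}-J\kappa(\rho)K+o\big(N^{\frac16}\big).
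\end{align}
The expansion is unchanged if the running constraint is imposed.
\end{theorem}
\begin{IEEEproof}
The converse is in Section~\ref{sec:proof1}, and the achievability is in Appendix~\ref{app:ach}.
\end{IEEEproof}

The two factors in $J$ have different origins. At time $\Nb+su$, the output divergence is charged if transmission is still in progress, which gives the weight $\Pb(u)$. The slack is charged if transmission ends there, which gives the weight $\phi(u)$.

\subsection{The Variational Constant}

\begin{theorem}\label{thm:kappa}
Let $\rho\in(0,1]$.
\begin{enumerate}
\item For all $\alpha,\beta>0$, $\lim_{T\to\infty}\frac1TG_\rho(T;\alpha,\beta)=\alpha^{1/3}\beta^{2/3}\kappa(\rho)$.
\item We have $\lim_{\rho\to1}\kappa(\rho)=\kappa(1)=2^{-1/3}|a_1|$.
\item With $c_\rho\triangleq\sqrt{2/\pi}\,(1-\sqrt{1-\rho})$, we have $\frac14c_\rho^{4/3}\leq\kappa(\rho)\leq\rho^{1/3}\kappa(1)$.
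\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof2}.
\end{IEEEproof}

By part 3, the coefficient of $N^{1/6}$ is finite and non-zero at every signal-to-noise ratio.

\subsection{Full Feedback}

\begin{theorem}\label{thm:full}
For every $P>0$ and $\epsilon\in(0,1)$, with or without the running constraint,
\begin{align}
\frac{NC}{1-\epsilon}-O(\log N)\leq\log M^*_{\mathrm F}(N,\epsilon,P)\leq\frac{NC+\log2}{1-\epsilon}.
\end{align}
Consequently, $\log M^*_{\mathrm F}-\log M^*_{\mathrm{SF}}\sim J\kappa(\rho)K$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof3}.
\end{IEEEproof}

An encoder with full feedback can see the decoding time approach, so it needs to empty its energy budget only $O(\log\log N)$ times.

\section{Supporting Results for the Converse}\label{sec:support}

For a given code, let the encoder and channel keep running after $\tau$, and let $\Lambda_n\triangleq\log\frac{\mathrm dP_{Y^n|U}}{\mathrm dQ^n}(Y^n)$. Let $\widetilde Y_t\triangleq Y_t$ for $t\leq\tau$, and let $\widetilde Y_t$ be a fresh sample from $Q$ for $t>\tau$.

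\subsection{The Fano Deficit}

\begin{lemma}\label{lem:deficit}
Every $(N,M,\epsilon,P)$-VLF code satisfies $\E{\xi_\tau}=0$, $\E{\xi_\tau^2}\leq VN$, and
\begin{align}
\E{B_\tau}+\E{\Lambda_\tau}\leq(1-\epsilon)(\Nb C-\log M)+\log2.\label{eq:deficit}
\end{align}
If $\widetilde Y_{(j)}$ denotes the part of $\widetilde Y$ in $(t_j,t_{j+1}]$, where $0\leq t_0<t_1<\cdots$ are deterministic, then
\begin{align}
\E{\Lambda_\tau}\geq\sum_j\Prob{\tau>t_j}D\big(P_{\widetilde Y_{(j)}|\tau>t_j}\big\|Q^{t_{j+1}-t_j}\big)\geq0.\label{eq:blocks}
\end{align}
\end{lemma}
\begin{IEEEproof}
Since $B_\tau\geq0$, the quadratic variation of $\xi$ at $\tau$ is at most $V\tau$. This gives the first two claims, and then~\eqref{eq:density} gives $\E{\imath_\tau}+\E{B_\tau}=C\E{\tau}\leq CN$. The quantity $\exp\{\imath_\tau-\Lambda_\tau\}$ is $M$ times the terminal posterior probability of the transmitted message. By Fano's inequality, $\E{\imath_\tau-\Lambda_\tau}\geq(1-\epsilon)\log M-\log2$, which proves~\eqref{eq:deficit}.

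The law of $(U,\widetilde Y^\infty)$ has density $\exp\{\Lambda_\tau\}1\{\tau<\infty\}$ with respect to $P_U\times Q^\infty$, so their divergence is $\E{\Lambda_\tau}$. Apply the chain rule over the blocks. The event $\{\tau>t_j\}$ is determined by $(U,\widetilde Y^{t_j})$, so convexity gives~\eqref{eq:blocks}.
\end{IEEEproof}

\subsection{Asymptotic Independence of the Codeword and the Decoding Time}

Divide time into \emph{cells} of length $\ell\triangleq\lceil N^{0.3}\rceil$, and let $c(x)\triangleq\lceil x/\ell\rceil$ be the index of the cell containing $x$. Note that $N^{1/4}\log^2N=o(\ell)$ and $\ell=o(K^2)$.

\begin{lemma}\label{lem:indep}
Consider a sequence of $(N,M,\epsilon,P)$-VLSF codes with $\log M\geq\Nb C-O(K)$, and let $\mc A\triangleq\{\tau>N^{2/3}\}$. Then $\Prob{\mc A}\to1-\epsilon$. Conditioned on $\mc A$, the total variation distance $\delta_N$ between the laws of
\begin{align}
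\big(X^\infty,c(\tau)\big)\quad\text{and}\quad\big(X^\infty,c(\Nb+s\ms Z)\big)
\end{align}
tends to zero, where $\ms Z$ is independent of $X^\infty$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:deficit}, $\log M=\Nb C+O(K)$ and $\E{B_\tau}=O(K)$. Let $\mc C\triangleq\{\widehat W=W\}$. If the outputs are i.i.d.\ $Q$, correct decoding has probability at most $1/M$. A change of measure therefore gives, for $x>0$,
\begin{align}
\Prob{\imath_\tau\leq-x}\leq e^{-x},\qquad\Prob{\mc C,\ \imath_\tau\leq\log M-x}\leq e^{-x}.
\end{align}
Define $\Delta\triangleq C\tau+\xi_\tau-1_{\mc C}\log M$. Since $C\tau+\xi_\tau\geq\imath_\tau$, the negative part of $\Delta$ has mean at most $2$. Also,
\begin{align}
\E{\Delta}\leq CN-\Prob{\mc C}\log M\leq CN-(1-\epsilon)\log M=O(K).
\end{align}
Hence $\Prob{\mc C}\to1-\epsilon$ and $\E{|\Delta|}=O(K)$, that is,
\begin{align}
C\tau=\Nb C\,1_{\mc C}-\xi_\tau+O_{\mathbb P}(K).\label{eq:tau}
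\end{align}
Since $\xi_\tau=O_{\mathbb P}(\sqrt N)$, the events $\mc A$ and $\mc C$ differ with vanishing probability. This proves the first claim. Moreover, outside an event of probability $o(1)$, the event $\mc A$ implies
\begin{align}
|\tau-\Nb|\leq s\log N,\qquad0\leq B_\tau\leq K\log N.\label{eq:good}
\end{align}

The slack sequence is a function of $(U,W)$. So are the times
\begin{align}
n_1&\triangleq\max\{n\leq N^{2/3}:B_n\geq0\},\\
n_2&\triangleq\inf\{n\geq\Nb-s\log N:0\leq B_n\leq K\log N\},\\
n_3&\triangleq\max\{n\leq\Nb+s\log N:B_n\geq0\}.
\end{align}
Because $B_\tau\geq0$, we have $\mc A=\{\tau>n_1\}$ almost surely, so $\mc A$ is determined by $(U,W,Z^{n_1})$. Condition~\eqref{eq:good} implies $n_2\leq\tau\leq n_3$. We may therefore restrict attention to codewords with $n_2\leq n_3$.

For such a codeword, the quadratic variation of $\xi$ on $(n_2,n_3]$ is $O(\sqrt N\log N)$. By Kolmogorov's maximal inequality, $|\xi_n-\xi_{n_2}|\leq N^{1/4}\log N$ on this interval with probability $1-o(1)$. Put $\widehat\tau\triangleq\Nb-\xi_{n_2}/C$. By~\eqref{eq:tau}, conditioned on $\mc A$,
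\begin{align}
|\tau-\widehat\tau|\leq N^{1/4}\log^2N\quad\text{with probability }1-o(1).\label{eq:proxy}
\end{align}

Since $B_{n_1}\geq0$, we have $|\xi_{n_1}|\leq N^{0.4}$ with probability $1-o(1)$. The input energy on $(n_1,n_2]$ is $\Nb P(1+o(1))$. Condition on $(U,W,Z^{n_1})$ and apply the Berry--Esseen theorem to $\xi_{n_2}-\xi_{n_1}$. The distribution function of $\widehat\tau$ is then within $O(N^{-1/2})$ of a normal one with mean $\Nb+o(s)$ and variance $s^2(1+o(1))$, uniformly over the remaining conditioning values.

Only $O(s\log N/\ell)=o(\sqrt N)$ cells lie within $s\log N$ of $\Nb$. Summing the Berry--Esseen errors over them shows that the conditional law of $c(\widehat\tau)$ is within $o(1)$ in total variation of the law of $c(\Nb+s\ms Z)$. It also shows that $\widehat\tau$ is within $N^{1/4}\log^2N$ of a cell boundary with probability $o(1)$. By~\eqref{eq:proxy}, $c(\tau)=c(\widehat\tau)$ with conditional probability $1-o(1)$ given $\mc A$. The conditioning variables determine $X^\infty$ and $\mc A$, so the lemma follows.
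\end{IEEEproof}

\subsection{The Brownian Limit of One Block}

The decoder can stop only where the slack is non-negative. For cell $i$, let
\begin{align}
\underline B_i\triangleq\inf\{B_n:c(n)=i,\ B_n\geq0\},\qquad\inf\emptyset\triangleq\infty.
\end{align}
Thus $B_\tau\geq\underline B_{c(\tau)}$.

\begin{lemma}\label{lem:limit}
Fix $T,\alpha,\beta>0$, and let $r_N\to\infty$. For each $N$, let $(t,t+\nb]$ be a union of cells with $\nb\sim2TK^2$, and let $X^\infty$ be any random input sequence independent of the noise. Let $\widetilde P$ be a law within total variation $o(1)$ of the law of the outputs in this block. Then
\begin{align}
\liminf_{N\to\infty}\left\{\alpha D(\widetilde P\|Q^{\nb})+\frac{\beta\ell}{2K^2}\sum_i\E{\min\left\{\frac{\underline B_i}K,r_N\right\}}\right\}\geq G_\rho(T;\alpha,\beta),\label{eq:limit}
\end{align}
where the sum runs over the cells of the block.
\end{lemma}
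\begin{IEEEproof}
Pass to a subsequence along which the expression tends to its lower limit, which we may assume is finite. At $v=nT/\nb$, where $0\leq n\leq\nb$, define
\begin{align}
b^N_v\triangleq\frac{B_{t+n}}K,\qquad S^N_v\triangleq\sum_{j=t+1}^{t+n}\frac{Y_j^2-1-P}{2(1+P)K},\qquad\zeta^N_v\triangleq\sum_{j=t+1}^{t+n}\frac{2X_jZ_j+Z_j^2-1}{2(1+P)K},
\end{align}
and interpolate linearly on $[0,T]$. Then $S^N=b^N_0-b^N+\zeta^N$.

Under $Q^{\nb}$, Donsker's theorem gives $S^N\Rightarrow\mathbb W_T$. Since $D(\widetilde P\|Q^{\nb})$ is bounded, $S^N$ is tight under $\widetilde P$, and therefore also under the true output law. By data processing and lower semicontinuity, every weak limit $\mu$ satisfies
\begin{align}
D(\mu\|\mathbb W_T)\leq\liminf D(\widetilde P\|Q^{\nb})\label{eq:lsc}
\end{align}
along the corresponding subsequence.

Let $\omega\triangleq\sup_v|b^N_v-b^N_0|$. Given $X^\infty$, the sums defining $\zeta^N$ have independent centered terms, and the variance at $v$ is $(1-\rho)v+o(1)+O(\omega/K)$. On $\{\omega>r\}$, Kolmogorov's inequality gives $\sup|\zeta^N|\leq\omega/2$, and hence $\sup|S^N|\geq r/2$, with conditional probability $1-O(1/r)$. Thus $\omega$ is tight.

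On $\{\omega\leq r\}$, every $X_j^2$ in the block is $O(K)$, so the Lindeberg condition holds. By the functional central limit theorem~\cite{Billingsley99}, the conditional law of $\zeta^N$ converges to that of $\sqrt{1-\rho}\,\ms W$, uniformly over such inputs. It follows that $b^N_0-b^N=S^N-\zeta^N$ is tight. Every cell satisfies $\underline B_i/K\geq|b^N_0|-\omega$. Since the second term of~\eqref{eq:limit} is bounded and $r_N\to\infty$, the variable $b^N_0$ is tight as well.

Along a further subsequence, $(b^N,\zeta^N)\Rightarrow(b,\sqrt{1-\rho}\,\ms W)$, with $b$ continuous and independent of $\ms W$. By Skorokhod's representation, we may take the convergence to be almost surely uniform. Fix $v$, and let $i$ be the corresponding cell. The rescaled cell length tends to zero. Hence $\min\{\underline B_i/K,r_N\}$ has lower limit at least $b_v$ if $b_v\geq0$, and it tends to infinity if $b_v<0$. By Fatou's lemma, $b$ is almost surely non-negative, and the second term of~\eqref{eq:limit} has lower limit at least $\beta\mc E(b)$. By~\eqref{eq:lsc}, the first term has lower limit at least $\alpha\mc D(b)$.
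\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

We prove the converse. It suffices to treat a sequence of VLSF codes with $\log M\geq\Nb C-O(K)$, so Lemma~\ref{lem:indep} applies. Fix $T>0$, choose a multiple $\nb$ of $\ell$ with $\nb\sim2TK^2$, and set $t_j\triangleq j\nb$. Let $\pi_i\triangleq\Prob{c(\Nb+s\ms Z)=i}$ and $r_N\triangleq(\delta_N+1/N)^{-1/2}$.

Truncate $\underline B_{c(\tau)}$ at $r_NK$ and apply Lemma~\ref{lem:indep}. Since $r_N\delta_N\to0$,
\begin{align}
\E{B_\tau}\geq\Prob{\mc A}K\sum_{i\geq1}\pi_i\,\E{\min\left\{\frac{\underline B_i}K,r_N\right\}\,\middle|\,\mc A}-o(K).\label{eq:slack}
\end{align}
Let $F_j\geq0$ be the $j$th summand of~\eqref{eq:blocks} plus the terms of~\eqref{eq:slack} that belong to cells in $(t_j,t_{j+1}]$. Then
\begin{align}
\E{B_\tau}+\E{\Lambda_\tau}\geq\sum_jF_j-o(K).\label{eq:sum}
\end{align}

Fix $u\in\mathbb R$, and let $j=j_N(u)$ be the block containing $\Nb+su$. For the cells of this block, $K\pi_i\sim\phi(u)K\ell/s=\phi(u)\ell/(2K^2)$. Since $\nb=o(s)$, Lemma~\ref{lem:indep} gives three facts:
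\begin{enumerate}
\item $\Prob{\tau>t_j}\to(1-\epsilon)\Pb(u)$;
\item $\Prob{\tau\leq t_{j+1}\mid\tau>t_j}\to0$;
\item the laws of $X^\infty$ given $\{\tau>t_j\}$ and given $\mc A$ are within $o(1)$ in total variation.
\end{enumerate}
Given $\{\tau>t_j\}$, the noise in block $j$ is i.i.d.\ and independent of $X^\infty$. By facts 2 and 3, $P_{\widetilde Y_{(j)}|\tau>t_j}$ is therefore within $o(1)$ of the output law induced by the law of $X^\infty$ given $\mc A$. Lemma~\ref{lem:limit}, applied to that input law, yields
\begin{align}
\liminf_{N\to\infty}F_{j_N(u)}\geq(1-\epsilon)\,G_\rho\big(T;\Pb(u),\phi(u)\big).
\end{align}
We have $\sum_jF_j=\frac s{\nb}\int F_{j_N(u)}\,\mathrm du$, with the integrand set to zero at negative times, and $s/\nb\sim K/T$. Combining~\eqref{eq:deficit},~\eqref{eq:sum}, and Fatou's lemma gives
\begin{align}
\liminf_{N\to\infty}\frac{\Nb C-\log M}K\geq\int_{-\infty}^\infty\frac{G_\rho(T;\Pb(u),\phi(u))}T\,\mathrm du.
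\end{align}
Let $T\to\infty$. By Fatou's lemma and part 1 of Theorem~\ref{thm:kappa}, the right-hand side has lower limit at least $J\kappa(\rho)$.
\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:kappa}}\label{sec:proof2}

Write $G_\rho(T)\triangleq G_\rho(T;1,1)$. Split $[0,T_1+T_2]$ at $T_1$. The functional $\mc E$ is additive, and $\mc D$ is superadditive because Brownian increments are independent. Thus $G_\rho$ is non-negative and superadditive, and Fekete's lemma gives $G_\rho(T)/T\to\kappa(\rho)$. The substitution $b_v=\gamma b'_{v/\gamma^2}$ preserves $\mc D$ and multiplies $\mc E$ by $\gamma^3$. Taking $\gamma^3=\alpha/\beta$ gives $G_\rho(T;\alpha,\beta)=\alpha G_\rho((\beta/\alpha)^{2/3}T)$, which proves part 1.

For a continuous path $f$ with $f_0=0$, let $\Psi(f)\triangleq\int_0^T(\max f-f_v)\,\mathrm dv$. This is the smallest value of $\int b$ over non-negative $b$ with $b_0-b=f$. The Gibbs variational principle gives $G_1(T)=-\log\E{e^{-\Psi(\ms W)}}$. Integrating over a starting height $x$ and using the Feynman--Kac formula, we obtain
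\begin{align}
\E{e^{-\Psi(\ms W)}}=T\int_0^\infty\E{e^{-\int_0^T(x-\ms W_v)\mathrm dv}1\{\max\ms W<x\}}\mathrm dx=T\langle1,e^{-TH}1\rangle.
\end{align}
Here $H=-\frac12\frac{\mathrm d^2}{\mathrm dx^2}+x$ on $(0,\infty)$ with a Dirichlet condition at zero. Its ground state is $\mathrm{Ai}(2^{1/3}x+a_1)$, with eigenvalue $2^{-1/3}|a_1|$. The function $e^{-H}1$ is positive and square integrable, so the spectral theorem gives $\kappa(1)=2^{-1/3}|a_1|$.

For $\rho<1$, take $b=\sqrt\rho\,b'$. By data processing, $\mc D(b)$ at parameter $\rho$ is at most $\mc D(b')$ at parameter $1$. Hence $G_\rho(T)\leq G_1(T;1,\sqrt\rho)$, and part 1 gives $\kappa(\rho)\leq\rho^{1/3}\kappa(1)$. In the other direction, $\Psi$ is $2T$-Lipschitz in the supremum norm, so
\begin{align}
G_\rho(T)\geq G_1(T)-2T\sqrt{1-\rho}\,\E{\sup_{v\leq T}|\ms W_v|}.
\end{align}
Letting $\rho\to1$ and then $T\to\infty$ completes part 2.

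For the lower bound in part 3, let $T=c_\rho^{2/3}$ and let $b$ be a slack process on $[0,2T]$. Some $v\in[0,T]$ has $\E{b_v+b_{v+T}}\leq\mc E(b)/T$. Let $\mu$ be the law of the increment of $b_0-b+\sqrt{1-\rho}\,\ms W$ over $[v,v+T]$, divided by $\sqrt T$. Its absolute first moment is at most $\sqrt{2(1-\rho)/\pi}+\mc E(b)/c_\rho$. The means of a $1$-Lipschitz function under $\mu$ and $\mc N(0,1)$ differ by at most $\sqrt{2D(\mu\|\mc N(0,1))}$~\cite{Talagrand96}. Therefore $\sqrt{2\mc D(b)}\geq c_\rho-\mc E(b)/c_\rho$, which implies $\mc D(b)+\mc E(b)\geq c_\rho^2/2$. Thus $\kappa(\rho)\geq G_\rho(2T)/(2T)\geq c_\rho^{4/3}/4$.
\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:full}}\label{sec:proof3}

The upper bound follows from Lemma~\ref{lem:deficit}. For the lower bound, we use Lemmas~\ref{lem:threshold} and~\ref{lem:sphere} of Appendix~\ref{app:ach}. A \emph{phase} of length $n$ is a uniformly random vector of energy $nP$, conditioned to have non-negative slack at all times. By Lemma~\ref{lem:sphere}, the output density of a phase, or of any prefix of it, is $O(n)$ relative to $Q$.

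Let $L_0\triangleq\lceil2\Nb\rceil$ and $L_{i+1}\triangleq\lceil A_0\sqrt{L_i\log N}\rceil$, where $A_0$ is a large constant. Let $I$ be the first index with $L_I\leq4A_0^2\log N$. Until then, each step at least halves $\log\frac{L_i}{4A_0^2\log N}$ and satisfies $L_{i+1}\leq L_i/2+1$. Hence
\begin{align}
I=O(\log\log N),\qquad\sum_iL_i=O(N),\qquad\sum_i\log L_i=O(\log N).
\end{align}

Let $\theta^*\triangleq\theta+A_1\log N\leq\Nb C$, with $\theta$ and $A_1$ chosen below. Each message uses the following strategy with independent randomness. At stage $i=0,\ldots,I-1$, it computes $g_i\triangleq\theta^*-\imath$, where $\imath$ is its current information density. If $g_i\leq CL_{i+1}$, it skips the stage. Otherwise, it sends a phase of length $\min\{\lceil g_i/C-L_{i+1}/2\rceil,L_i\}$. It then sends a phase of length $L^*\triangleq\lceil A_2\log N\rceil$, which ends at a time $T^*\leq n_+\triangleq\sum_iL_i+L^*$. A last phase of length $n_+$ fills the remaining time. The running constraint holds, and $B_n=0$ at the end of each phase.

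Suppose that $0\leq g_i\leq CL_i$, as is true for $i=0$. If $A_0$ is large, Bernstein's inequality shows that $\xi$ changes by at most $CL_{i+1}/4$ in stage $i$, except with probability $N^{-3}$. In that case $0\leq g_{i+1}\leq CL_{i+1}$. For large $A_2$, the phase of length $L^*$ adds at least $CL_I$ to $\imath$, except with probability $N^{-3}$.

Thus, outside an event of probability $N^{-2}$, the information density is at most $\theta^*$ before that phase and at least $\theta^*$ after it. By the Cauchy--Schwarz inequality, the exceptional event contributes $O(1)$ to the mean information density before that phase. Optional stopping now gives
\begin{align}
C\E{T^*}=\E{\imath_{T^*}}\leq\theta^*+O(\log N).
\end{align}

To bound the output density of the ensemble, fix the output sequence and sum over all choices of the phase lengths. Stage $i$ has at most $L_i+1$ choices, and each contributes a factor $O(L_i)$. Hence $\Lrc_n\leq A_1\log N$ for all $n\leq n_+$, for a constant $A_1$ that does not depend on $\theta$. It follows that $\tau^*\leq T^*$ outside the exceptional event. Lemma~\ref{lem:threshold} therefore applies with $\theta=\Nb C-A_3\log N$ for a large constant $A_3$.
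\hfill\IEEEQED

\section{Conclusion}\label{sec:conclusion}

Under a maximal power constraint, the optimal backoff of Gaussian stop-feedback codes is asymptotic to $J\kappa(\rho)K$, which is of order $N^{1/6}$, while that of full-feedback codes is $O(\log N)$. The polynomial loss arises because the encoder must be ready to stop at any time in a window of length of order $\sqrt N$.

We do not have a closed form for $\kappa(\rho)$ when $\rho<1$, and Theorem~\ref{thm:full} does not identify the exact second-order term for full feedback. We also do not treat DMCs, either with cost constraints or in the unconstrained stop-feedback problem posed in~\cite{Yavas26}.

\appendices

\section{Proof of the Achievability Bound in Theorem~\ref{thm:main}}\label{app:ach}

We first state three lemmas. The first is the threshold bound of~\cite{PPV11}. Assign to the messages independent copies of a random encoding strategy that satisfies the running constraint. Let $\Lrc_n$ be the log-density, relative to $Q^n$, of the output law averaged over the strategy. Let $\tau^*$ be the first $n$ at which the transmitted message has $\imath_n-\Lrc_n\geq\theta$.

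\begin{lemma}\label{lem:threshold}
If $N\geq2/\epsilon$, $\Prob{\tau^*>n_+}\leq\frac1N$, and $\E{\min\{\tau^*,n_+\}}\leq\Nb(1-\frac2N)$, then an $(N,\lfloor e^\theta/N\rfloor,\epsilon,P)$ code exists. It is a VLSF code if the strategy ignores the outputs.
\end{lemma}
\begin{IEEEproof}
Stop when some message reaches the threshold, or at time $n_+$. For a wrong message, $\exp\{\imath_n-\Lrc_n\}$ is a non-negative martingale of mean one, so it reaches $e^\theta$ with probability at most $e^{-\theta}$. The error probability is thus at most $2/N$. Use this code with probability $\frac{1-\epsilon}{1-2/N}$, and otherwise stop at time zero.
\end{IEEEproof}

Density bounds like the one in the next lemma appear in~\cite{PPV10,ML15}.

\begin{lemma}\label{lem:sphere}
Fix $d_0>0$. For $|d|\leq d_0$ and large $n$, let $X^n$ be uniform on the sphere on which $B_n=d\sqrt{n/2}$, and let $f_{n,d}\triangleq\mathrm dP_{Y^n}/\mathrm dQ^n$.
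\begin{enumerate}
\item The function $f_{n,d}$ is bounded uniformly in $n$ and $d$. It depends only on $z\triangleq\frac{\|y^n\|^2-n(1+P)}{\sqrt{2n}(1+P)}$. As $n\to\infty$, it converges to the density of $\mc N(-d,1-\rho)$ relative to $\mc N(0,1)$ at $z$, uniformly for bounded $z$ and $|d|\leq d_0$.
\item If $d\geq0$, then $\Prob{B_t\geq0\text{ for all }t\leq n}\geq1/n$. Conditioned on this event, the output density of every prefix is $O(n)$ relative to $Q$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:sphere}.
\end{IEEEproof}

\begin{lemma}\label{lem:block}
For every $\delta>0$, there are positive constants $T,a,A,\ms d,\ms e$ with $\ms d+\ms e\leq\kappa(\rho)+\delta$ and the following property. Whenever $\lambda\to\infty$ and $\beta/\lambda\to a$, there is a random input block of length $n\sim2T\lambda^2$ such that:
\begin{enumerate}
\item started from $\beta$, the slack stays in $[0,A\lambda]$ and ends exactly at $a\lambda$;
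\item the expected slack, averaged over the block, is at most $(\ms e+o(1))\lambda$;
\item $\mathrm dP_{Y^n}/\mathrm dQ^n\leq A$ and $D(P_{Y^n}\|Q^n)\leq T\ms d+o(1)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:block}.
\end{IEEEproof}

Fix $\delta>0$ and the constants of Lemma~\ref{lem:block}. For a positive function $k$, put
\begin{align}
\Gamma(k)\triangleq\int_{-\infty}^\infty\left(\frac{\ms d\,\Pb(u)}{k(u)^2}+\ms e\,\phi(u)k(u)\right)\mathrm du.
\end{align}
The choice $k=(\Pb/\phi)^{1/3}$ gives $\Gamma(k)=(\ms d+\ms e)J$. Keep this choice on $[-u_0,u_0]$, and extend it continuously with slope $-1$ on the left and slope $0$ on the right. Both tails of the integral then vanish as $u_0\to\infty$. We thus obtain a Lipschitz function $k$, bounded away from zero, with $\Gamma(k)\leq(\kappa(\rho)+2\delta)J$.

\emph{The codewords.} Let $n_\pm\triangleq\lfloor\Nb\pm s\log N\rfloor$ and $u_n\triangleq(n-\Nb)/s$. Cover $(n_-,n_+]$ by consecutive independent blocks from Lemma~\ref{lem:block}, using $\lambda=Kk(u_t)$ for the block that starts at time $t$. The blocks have length $O(K^2\log^2N)$. Hence $k(u_n)$ and $\phi(u_n)$ vary by a factor $1+o(1)$ across a block, uniformly in the window. In particular, each block starts from an admissible slack.

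The first $n_-$ symbols are drawn independently of the blocks, as in part 2 of Lemma~\ref{lem:sphere}. Their final slack is $aKk(u_{n_-})=o(\sqrt N)$. After the last block, the input is zero. The running constraint holds, and $B_n=O(K\log N)$ in the window.

\emph{The output density.} Let $D_j$ be the output divergence of block $j$, and let $d_n$ be the sum of $D_j$ over the blocks completed by time $n$. A block occupies an interval of length $(1+o(1))Tk(u)^2/K$ in the variable $u$, so
\begin{align}
d_n\leq(\ms d+o(1))K\int_{-\infty}^{u_n}\frac{\mathrm dv}{k(v)^2}=O(K\log N).\label{eq:dn}
\end{align}
The initial segment and the unfinished block contribute at most $O(\log N)$ to $\Lrc_n$. The $O(K\log N)$ completed blocks contribute independent terms with means $D_j$. These terms are at most $\log A$ and have bounded second moments, since $x\log^2x$ is bounded on $[0,A]$. The one-sided Bernstein inequality gives
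\begin{align}
\Prob{\Lrc_n>d_n+K^{2/3}}\leq N^{-2},\qquad n_-\leq n\leq n_+.\label{eq:bern}
\end{align}

\emph{The decoding time.} Set $g\triangleq\Gamma(k)+\delta$ and $\theta\triangleq\Nb C-gK$. By~\eqref{eq:density} and~\eqref{eq:bern},
\begin{align}
\Prob{\tau^*>n}\leq\Prob{\xi_n<-Csu_n-gK+B_n+d_n+K^{2/3}}+N^{-2}.\label{eq:tail}
\end{align}
At $n=n_+$, Bernstein's inequality bounds the right-hand side by $1/N$. Given the codeword, $\xi_n$ has variance $(Cs)^2(1+O(N^{-1/2}\log N))$ throughout the window. The Berry--Esseen theorem and a Taylor expansion of $\Pb$ give
\begin{align}
\Prob{\tau^*>n}\leq\Pb(u_n)+\phi(u_n)\frac{\E{B_n}+d_n-gK+K^{2/3}}{Cs}+O\left(\frac{\log N}{\sqrt N}\right).
\end{align}
We sum over $n_-\leq n<n_+$. By symmetry, $n_-+\sum_n\Pb(u_n)=\Nb+O(1)$, and the error terms add up to $O(\log^2N)$. Property 2 of Lemma~\ref{lem:block} and~\eqref{eq:dn} give
\begin{align}
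\frac1s\sum_n\phi(u_n)\big(\E{B_n}+d_n\big)\leq K\int_{-\infty}^\infty\phi(u)\left(\ms e\,k(u)+\ms d\int_{-\infty}^u\frac{\mathrm dv}{k(v)^2}\right)\mathrm du+o(K)=K\Gamma(k)+o(K).
\end{align}
Therefore $\E{\min\{\tau^*,n_+\}}\leq\Nb-\delta K/C+o(K)$. For large $N$, Lemma~\ref{lem:threshold} yields a VLSF code with
\begin{align}
\log M\geq\Nb C-\big((\kappa(\rho)+2\delta)J+\delta\big)K-O(\log N).
\end{align}
Since $\delta$ is arbitrary, the achievability bound follows.
\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:sphere}}\label{app:sphere}

Let the input be i.i.d.\ $\mc N(0,P)$, so that the output has law $Q^n$. Conditioning on $\|X^n\|^2$ produces the spherical input. By Bayes' rule, $f_{n,d}(y^n)$ is the density of $\|X^n\|^2$ given $Y^n=y^n$, divided by its unconditional density. Both are evaluated at $nP-\sqrt{2n}(1+P)d$. Unconditionally, $\|X^n\|^2$ has the law of $P\chi^2_n$. Given $y^n$, it has the law of
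\begin{align}
\frac P{1+P}\left(\chi^2_{n-1}+\Big(\ms Z+\sqrt{\tfrac P{1+P}}\,\|y^n\|\Big)^2\right),
\end{align}
with independent summands. The numerator is thus $O(n^{-1/2})$ for every $y^n$, and the denominator is of order $n^{-1/2}$. This proves the bound.

The standardized $\chi^2$ densities converge uniformly to $\phi$. For bounded $z$, the standardized second summand converges weakly to a normal law. Hence the density of $-B_n/\sqrt{n/2}$ converges to that of $\mc N(0,\rho)$, and its conditional density converges to that of $\mc N(\rho z,\rho(1-\rho))$. Bayes' rule for this Gaussian pair gives the limit in part 1.

A sequence with non-negative sum has a cyclic shift whose partial sums are all non-negative, namely the one starting after a minimal partial sum. The spherical law is invariant under cyclic shifts, so the event in part 2 has probability at least $1/n$. Conditioning on it multiplies the density bound by at most $n$. The density of a prefix is a $Q$-average of the full density and obeys the same bound.
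\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:block}}\label{app:block}

We first discretize a near-minimizer and pin its endpoints. For large $T_0$, take a slack process $b$ on $[0,T_0]$ with $\mc D(b)+\mc E(b)\leq\kappa(\rho)T_0+1$. Set $h\triangleq T_0^{-1/8}$ and $a\triangleq T_0^{-1/32}$. By averaging over offsets, there is a grid of spacing $h$ on which $h\sum_v\E{b_v}\leq\mc E(b)$. Within $2T_0^{7/8}$ of each end of $[0,T_0]$, some grid point has $\E{b_v}=O(T_0^{1/8})$.

Condition on the event that $b\leq T_0^{1/4}$ at these two points and that $\sup b$ is below a sufficiently large constant. By Markov's inequality, the probability of this event tends to one as $T_0\to\infty$. Let $b^{(1)},\ldots,b^{(q-1)}$ be the conditioned grid values from the first point to the second, and put $b^{(0)}=b^{(q)}=0$. Then $T\triangleq qh\sim T_0$. Let $\nu$ be the law of
\begin{align}
\left(\frac{b^{(i-1)}-b^{(i)}}{\sqrt h}+\sqrt{1-\rho}\,\ms Z_i\right)_{i=1}^q.
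\end{align}
By data processing and~\eqref{eq:condition}, the interior coordinates have divergence at most $(1+o(1))(\mc D(b)+\log2)$ from the standard normal law. By the chain rule and convexity, the two end coordinates add $O(T_0^{1/2}/h)=o(T)$. Hence, as $T_0\to\infty$,
\begin{align}
D\big(\nu\|\mc N(0,I_q)\big)+h\sum_i\E{b^{(i)}}\leq(\kappa(\rho)+o(1))T.\label{eq:design}
\end{align}

Now fix $T_0$ and let $\lambda\to\infty$. Draw $(b^{(i)})$, and form $q$ sub-blocks of length $\lceil2h\lambda^2\rceil$. Given $(b^{(i)})$, they are independent, and sub-block $i$ is uniform on the sphere that brings the slack to $\lambda(a+b^{(i)})$. The output density relative to $Q$ is an average of products of $q$ functions from Lemma~\ref{lem:sphere}. It is bounded, and it converges locally uniformly to the density of $\nu$ relative to $\mc N(0,I_q)$. Under $Q$, the $q$ statistics $z$ converge weakly to $\mc N(0,I_q)$. The output divergence therefore converges to $D(\nu\|\mc N(0,I_q))$.

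Write each sub-block as a normalized Gaussian vector. By Donsker's theorem, the deviation of the slack from its linear interpolation, divided by $\lambda$, converges to $\sqrt{\rho h}$ times a standard Brownian bridge. Let $\mc F$ be the event that all these deviations are below $a/2$ in absolute value. For large $\lambda$,
\begin{align}
\Prob{\mc F^{\mathrm c}}\leq\eta\triangleq3q\exp\left\{-\frac{a^2}{2\rho h}\right\},
\end{align}
and $\eta\to0$ as $T_0\to\infty$.

The required block is this block conditioned on $\mc F$. Property 1 holds because the $b^{(i)}$ are bounded and non-negative. The conditioning multiplies the density bound by at most $\frac1{1-\eta}$. By~\eqref{eq:condition}, properties 2 and 3 hold with
\begin{align}
\ms d\triangleq\frac{D(\nu\|\mc N(0,I_q))+\log2}{(1-\eta)T},\qquad\ms e\triangleq\frac{h\sum_i\E{b^{(i)}}}{(1-\eta)T}+\frac{3a}2.
\end{align}
By~\eqref{eq:design}, $\ms d+\ms e\leq\kappa(\rho)+\delta$ once $T_0$ is large enough.
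\hfill\IEEEQED

\end{document}
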